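\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic,booktabs,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\yy}{\mathbf{y}}
\newcommand{\zz}{\mathbf{z}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\nm}[1]{\|#1\|}

\title{Newton-MR Needs No Regularization:\\ Global Rates for the Classical Inexact Newton Method}
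\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical inexact Newton method stops a Krylov solver at a fixed relative residual and applies an Armijo line-search. We prove that, when the solver is MINRES, this method has the dimension-free global rates of cubic and gradient regularization. It needs no problem constants and no lower bound on the spectrum of the Hessian. On convex functions it converges as $\OO(k^{-2})$ if the Hessian is Lipschitz, as $\OO(k^{-3})$ if the third derivative is Lipschitz, and linearly for quasi-self-concordant objectives such as softmax regression. The same theorem covers invex and general non-convex problems. If the residual is measured against the smallest gradient seen so far, an $\epsilon$-stationary point is found in the optimal $\OO(\epsilon^{-3/2})$ iterations, and an adaptive limit on the inner iterations bounds the number of Hessian-vector products by $\OO(\epsilon^{-7/4})$. The choice of solver and its early termination both matter. On strongly convex functions with Lipschitz Hessian in dimension $d$, replacing MINRES with conjugate gradient can multiply the number of iterations by $\Omega(d^{1/4})$, and solving the Newton system exactly can be arbitrarily slow for $d=3$.
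\end{abstract}

\section{Introduction}\label{sec:intro}

Let $f:\R^d\to\R$ be twice continuously differentiable, and consider the problem
\begin{equation}\label{eq:obj}
\min_{\xx\in\R^d} f(\xx).
\end{equation}
Write $\bg_k$ and $\HH_k$ for the gradient and the Hessian at $\xx_k$, and fix $0<\theta<1$ and $0<\rho<1/2$. The inexact Newton method \cite{DES,DS} takes the steps
\begin{equation}\label{eq:inexact}
\xx_{k+1}=\xx_k+\alpha_k\pp_k,\qquad\text{with}\qquad \nm{\HH_k\pp_k+\bg_k}\le\theta\nm{\bg_k}.
\end{equation}
Here $\pp_k$ is the first iterate of a Krylov solver that passes the residual test, and $\alpha_k$ is found by back-tracking on the Armijo condition
\begin{equation}\label{eq:armijo}
f(\xx_k+\alpha\pp_k)\le f(\xx_k)+\rho\alpha\ip{\bg_k}{\pp_k}.
\end{equation}
With conjugate gradient (CG) as the solver, this is the Newton-CG method of \cite{NW}. Its global theory is weak. For strongly convex problems with condition number $\kappa$, the standard bound is $\OO(\kappa^2\log(1/\epsilon))$ iterations, which is worse than that of gradient descent. For convex problems, the recent account \cite{LimR} lists no guarantee at all. For non-convex problems, Newton's method can need almost $\epsilon^{-2}$ iterations to reach $\nm{\bg_k}\le\epsilon$ \cite{CGT}.

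Fast global rates have been obtained by changing the sub-problem. Cubic regularization gives $\OO(k^{-2})$ on convex problems and $\OO(\epsilon^{-3/2})$ on non-convex ones \cite{NP}. Shifting the Hessian by a gradient-dependent multiple of the identity gives $\OO(k^{-2})$ \cite{Mish,DN}, $\OO(k^{-3})$ under a Lipschitz third derivative \cite{DMN}, and a linear rate under quasi-self-concordance \cite{Doikov}. The Newton-CG variants with optimal non-convex iteration complexity also use a shift \cite{ROW,HHL,ZhouEtAl}. Step-size rules for the unshifted direction attain comparable convex rates when smoothness is measured in the local Hessian norm \cite{Hanzely}.

Roosta, Liu, Xu and Mahoney \cite{RLXM} proposed to keep the Newton system and change the solver. Their method, Newton-MR, uses MINRES \cite{PS} and a line-search on $\nm{\bg}^2$. They proved global convergence for invex functions, assuming that the pseudo-inverse of the Hessian is uniformly bounded and that a fixed fraction of the gradient lies in the range of the Hessian. Liu and Roosta \cite{LR2} moved the line-search to $f$ and added directions of non-positive curvature. Their complexity bounds rest on further structural assumptions, and some are disputed in \cite{RMO}. Lim and Roosta \cite{LimR} obtained $\OO(k^{-2})$ for convex problems with an equivalent solver, but had to regularize the Hessian. The question behind this line of work has therefore remained open: \emph{does the unregularized inexact Newton method converge quickly from any starting point, under smoothness assumptions alone?}

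We show that the answer is yes for MINRES and no for CG.
\begin{itemize}
\item With MINRES, the iteration \eqref{eq:inexact}--\eqref{eq:armijo} attains all of the convex rates just listed, without knowing which class $f$ belongs to. One theorem gives these rates together with those for invex and general non-convex functions (Theorem~\ref{thm:iter}).
\item With a doubling and halving rule for the maximum number of inner iterations, the total number of Hessian-vector products is essentially the geometric mean of this iteration bound and the bound for gradient descent (Theorem~\ref{thm:ops}).
\item The polynomial convex rates are sharp for Newton-MR. Newton-CG has no dimension-free bound in these classes, and exact Newton has no bound even in dimension three (Theorem~\ref{thm:lower}).
\end{itemize}
Table~\ref{tab:rates} lists the main special cases.

\begin{table}[htbp]
\centering
\begin{tabular}{lll}
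\toprule
Class & Iterations & Hessian-vector products\\
\midrule
Convex, Lipschitz Hessian & $\epsilon^{-1/2}$ & $\epsilon^{-3/4}$\\
Convex, Lipschitz third derivative & $\epsilon^{-1/3}$ & $\epsilon^{-2/3}$\\
Quasi-self-concordant & $\log(1/\epsilon)$ & $\epsilon^{-1/2}$\\
Polyak-\L{}ojasiewicz, Lipschitz Hessian & $Q+\log(1/\epsilon)$ & $\sqrt\kappa\,(\sqrt Q+\log(1/\epsilon))$\\
Non-convex, Lipschitz Hessian & $\epsilon^{-3/2}$ & $\epsilon^{-7/4}$\\
\bottomrule
\end{tabular}
\caption{Orders of the cost of reaching $\nm{\bg_k}\le\epsilon$ with Algorithm~\ref{alg:newton}. The last column assumes a Lipschitz gradient and the adaptive inner limit. The constants $Q$ and $\kappa$ are defined in Corollary~\ref{cor:ops}.}\label{tab:rates}
\end{table}

Section~\ref{sec:method} establishes the properties of MINRES behind these results and relates them to earlier work. Section~\ref{sec:analysis} states the assumptions and proves the upper bounds. Section~\ref{sec:lower} gives the worst-case comparison of the solvers, and Section~\ref{sec:conc} concludes.

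\paragraph{Notation.} Bold letters denote vectors and matrices, and $\nm{\cdot}$ is the Euclidean norm or the operator norm it induces. We write $\bg=\nabla f$, $\HH=\nabla^2f$, $f^\star=\inf f$, $\Delta=f(\xx_0)-f^\star$ and $\XX_0=\{\xx: f(\xx)\le f(\xx_0)\}$. The symbol $C$ and the constants in $\OO(\cdot)$ depend only on $\theta$ and $\rho$, unless stated otherwise. Arithmetic is exact.

\section{Newton-MR}\label{sec:method}

\subsection{Minimum Residual Sub-problem Solver}

Let $\HH$ be symmetric, $\bg\ne\mathbf0$, and $\KK_t=\mathrm{Span}\{\bg,\HH\bg,\dots,\HH^{t-1}\bg\}$, with $\KK_0=\{\mathbf0\}$. The MINRES iterate $\pp^{(t)}$ minimizes $\nm{\HH\pp+\bg}$ over $\KK_t$. We set
\[
\rr_t=-\bg-\HH\pp^{(t)},\qquad h_t=\ip{\rr_t}{\HH\rr_t}.
\]
As long as the $h_t$ are positive, the conjugate residual recurrences produce these quantities with one Hessian-vector product per iteration and a fixed number of stored vectors \cite{DO}. Algorithm~\ref{alg:minres} stops at a small residual (SOL) or at non-positive curvature (NPC), as in \cite{DO,LR1}. The third exit (CAP) is used only in Section~\ref{sec:ops}. The vector it returns is the CG iterate, which can be accumulated along the way.

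\begin{algorithm}[htbp]
\caption{MINRES}\label{alg:minres}
\begin{algorithmic}
\STATE \textbf{Input:} $\HH$, $\bg$, tolerance $0<\tau<\nm{\bg}$, limit $T\in\{1,2,\dots\}\cup\{\infty\}$
\FOR{$t=1,2,\dots$}
\STATE If $h_{t-1}\le0$, return $\rr_{t-1}$ with type NPC
\STATE Compute $\pp^{(t)}$ and $\rr_t$. If $\nm{\rr_t}\le\tau$, return $\pp^{(t)}$ with type SOL
\STATE If $t=T$, return $\qq=\sum_{j<T}(\nm{\rr_j}^2/h_j)\,\rr_j$ with type CAP
\ENDFOR
\end{algorithmic}
\end{algorithm}

The whole analysis rests on the first inequality of the next lemma. For $\tau=\theta\nm{\bg}$, it says that the cosine of the angle between the returned direction and $-\bg$ is at least $\theta$, however ill-conditioned, singular or indefinite $\HH$ may be.

\begin{lemma}[Angle of the MINRES Direction]\label{lem:angle}
Algorithm~\ref{alg:minres} stops after at most $\min\{T,d\}$ products and returns a vector $\pp\neq\mathbf0$ with
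\begin{equation}\label{eq:angle}
\ip{-\bg}{\pp}\ge\tau\nm{\pp}\qquad\text{and}\qquad\ip{\pp}{\HH\pp}\le\ip{-\bg}{\pp}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\rr_j\in\KK_{j+1}$, and the least-squares property gives $\rr_j\perp\HH\KK_j$. For $i<j$, we have $\rr_i\in\KK_j$ and $\rr_i-\rr_j\in\HH\KK_j$. Since $\rr_0=-\bg$, it follows that
\begin{equation}\label{eq:orth}
\ip{\rr_i}{\HH\rr_j}=0,\qquad\ip{\rr_i}{\rr_j}=\nm{\rr_j}^2,\qquad\ip{-\bg}{\rr_j}=\nm{\rr_j}^2.
\end{equation}
Suppose $h_0,\dots,h_{t-1}>0$. Then $\rr_0,\dots,\rr_{t-1}$ is an $\HH$-conjugate basis of $\KK_t$, on which $\HH$ is positive definite. If $t=d$, this forces $\rr_d=\mathbf0$, which proves termination. Taking the inner product of $\HH\pp^{(t)}=-\bg-\rr_t$ with $\rr_j$ gives the coordinates of $\pp^{(t)}$ in this basis:
\[
\pp^{(t)}=\sum_{j<t}\frac{\nm{\rr_j}^2-\nm{\rr_t}^2}{h_j}\,\rr_j.
\]
Residual norms are non-increasing. Hence a direction of type SOL or CAP has the form $\pp=\sum_{j<t}c_j\rr_j$ with $0\le c_j\le\nm{\rr_j}^2/h_j$ and $c_0>0$. Moreover $\nm{\rr_j}>\tau$ for $j<t$, because the algorithm did not stop earlier. By \eqref{eq:orth},
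\[
\ip{-\bg}{\pp}=\sum_{j<t}c_j\nm{\rr_j}^2\ge\tau\sum_{j<t}c_j\nm{\rr_j}\ge\tau\nm{\pp},
\qquad
\ip{\pp}{\HH\pp}=\sum_{j<t}c_j^2h_j\le\sum_{j<t}c_j\nm{\rr_j}^2.
\]
For type NPC, $\pp=\rr_{t-1}$ satisfies $\nm{\pp}>\tau$, $\ip{-\bg}{\pp}=\nm{\pp}^2$ and $\ip{\pp}{\HH\pp}\le0$.
\end{proof}

The second lemma shows that a long inner run predicts a large decrease in $f$.

\begin{lemma}\label{lem:cap}
If $\nm{\HH}\le L_{\bg}$ and Algorithm~\ref{alg:minres} returns $\qq$ with type CAP, then $\ip{-\bg}{\qq}\ge T^2\tau^2/L_{\bg}$.
\end{lemma}

\begin{proof}
For $0\le j<T$, let $E_j=\nm{\rr_j}^4/h_j>0$ and $\ww_j=\rr_j/\nm{\rr_j}^2$, and put $\ww_{-1}=\mathbf0$. By \eqref{eq:orth}, $\ip{\ww_j}{\ww_{j-1}}=\nm{\ww_{j-1}}^2$ and $\ip{\ww_j}{\HH\ww_{j-1}}=0$. Therefore
\[
\frac1{E_j}=\ip{\ww_j}{\HH\ww_j}\le\ip{\ww_j-\ww_{j-1}}{\HH(\ww_j-\ww_{j-1})}\le L_{\bg}\big(\nm{\ww_j}^2-\nm{\ww_{j-1}}^2\big).
\]
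Summing gives $\sum_{j<T}1/E_j\le L_{\bg}/\nm{\rr_{T-1}}^2\le L_{\bg}/\tau^2$. By the Cauchy-Schwarz inequality, $\ip{-\bg}{\qq}=\sum_{j<T}E_j\ge T^2/\sum_{j<T}(1/E_j)$.
\end{proof}

\subsection{Invexity}

A differentiable function is invex exactly when all of its stationary points are global minimizers \cite{BM}. We use a quantitative form of this property.

\begin{definition}[Modulus of Invexity]
For $\gamma>0$, let $\omega(\gamma)=\sup\{f(\xx)-f^\star:\ \xx\in\XX_0,\ \nm{\bg(\xx)}\le\gamma\}$, where the supremum of the empty set is zero.
\end{definition}

The function $\omega$ is non-decreasing, and $\omega\le\Delta$ for every $f$. If $f$ is invex and $\XX_0$ is compact, then $\omega(\gamma)\to0$ as $\gamma\to0$. If $f$ is convex with a non-empty set $\XX^\star$ of minimizers, then
\begin{equation}\label{eq:R}
\omega(\gamma)\le R\gamma,\qquad\text{where}\quad R=\sup_{\xx\in\XX_0}\mathrm{dist}(\xx,\XX^\star).
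\end{equation}

The line-search on $\nm{\bg}^2$ in \cite{RLXM} cannot handle all such functions. It stalls wherever $\HH=\mathbf0$ and $\bg\neq\mathbf0$, which can happen even for convex $f$. We therefore keep the solver and the residual test of \cite{RLXM}, but search on $f$, as in \eqref{eq:armijo} and \cite{LR2}.

\subsection{Connections to Regularized Newton Methods}

For $\HH\succeq0$ and $\lambda>0$, the regularized step $\pp=-(\HH+\lambda\mathbf I)^{-1}\bg$ has residual $\lambda\pp$. It thus satisfies \eqref{eq:angle} with $\tau$ equal to its residual norm. Lemma~\ref{lem:angle} shows that stopping MINRES early has the same effect. In linear ill-posed problems, the regularizing effect of early termination is classical \cite{Hanke}. The relations \eqref{eq:orth} are also classical, and the second inequality in \eqref{eq:angle} is known; see \cite{DO,LR1,LimR}. We have not found the first inequality in earlier work.

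Several parts of the outer analysis come from regularized methods. The alternative between a large decrease in $f$ and a contraction of the gradient appears in \cite{Mish,DN}. The smallest gradient norm seen so far serves as a reference value in \cite{ZhouEtAl}. Assumption~\ref{as:radius} below is modelled on the gradient-normalized smoothness of \cite{SJD}. Letting the decrease in $f$ govern the number of inner iterations is the idea of \cite{LimR}, although our rule is different.

\section{Theoretical Analysis}\label{sec:analysis}

\subsection{Assumptions}

\begin{assumption}[Differentiability]\label{as:diff}
The function $f$ is twice continuously differentiable and bounded below.
\end{assumption}

Our only other assumption describes the region in which the linearized gradient is accurate to order $\gamma$. It replaces the moral-smoothness, pseudo-inverse and null-space assumptions of \cite{RLXM}.

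\begin{assumption}[Newton Radius]\label{as:radius}
There is a non-decreasing function $\ell:(0,\infty)\to(0,\infty)$ with the following property. For all $\xx\in\XX_0$, $\gamma>0$, $u\ge0$ and $\bs\in\R^d$ such that
\[
\nm{\bs}\le u\,\ell(\gamma)\qquad\text{and}\qquad\ip{\bs}{\HH(\xx)\bs}\le u\,\gamma\,\ell(\gamma),
\]
we have $\nm{\bg(\xx+\bs)-\bg(\xx)-\HH(\xx)\bs}\le\gamma\,ue^u$.
\end{assumption}

The algorithm does not use $\ell$, so the bounds below hold simultaneously for every valid choice of it. The standard smoothness classes all provide one.

\begin{definition}
Let $L,M>0$. For $\beta\in[0,1]$, we call $f$ \emph{$\beta$-smooth} if $\nm{\HH(\xx)-\HH(\yy)}\le L\nm{\xx-\yy}^\beta$ for all $\xx\neq\yy$. For $\beta\in(1,2]$, we require instead that $\nm{\nabla^3f(\xx)-\nabla^3f(\yy)}\le L\nm{\xx-\yy}^{\beta-1}$. A convex $f\in C^3$ is \emph{quasi-self-concordant} \cite{Bach,Doikov} if $|\nabla^3f(\xx)[\vv,\bs,\bs]|\le M\nm{\vv}\ip{\bs}{\HH(\xx)\bs}$ for all $\xx,\vv,\bs$.
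\end{definition}

\begin{lemma}\label{lem:radius}
Assumption~\ref{as:radius} holds with
\begin{enumerate}
\item[(i)] $\ell(\gamma)=(\gamma/(2L))^{1/(1+\beta)}$, if $f$ is $\beta$-smooth and either $\beta\le1$ or $f$ is convex;
\item[(ii)] $\ell(\gamma)=1/M$, if $f$ is quasi-self-concordant;
\item[(iii)] $\ell(\gamma)=\gamma/(2L_{\bg})$, if $\nm{\HH(\xx)}\le L_{\bg}$ for all $\xx$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\ell(\gamma)$, $\HH=\HH(\xx)$ and $\ee=\bg(\xx+\bs)-\bg(\xx)-\HH\bs$. Note that $u^a\le e^u$ for $u\ge0$ and $a\in[0,2]$.

(i) If $\beta\le1$, then $\nm{\ee}\le L\nm{\bs}^{1+\beta}\le\gamma u^{1+\beta}$. If $\beta>1$, we use an argument of Nesterov \cite{Nes}. By convexity and Taylor's theorem, every $\vv$ satisfies
\[
0\le\ip{\bs}{\HH(\xx+\vv)\bs}\le\ip{\bs}{\HH\bs}+\nabla^3f(\xx)[\vv,\bs,\bs]+L\nm{\vv}^\beta\nm{\bs}^2.
\]
Minimizing over $\nm{\vv}=\ell$ and using $L\ell^{1+\beta}=\gamma/2$, we get $\nm{\nabla^3f(\xx)[\bs,\bs]}\le\gamma u+\gamma u^2/2$. Hence
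\[
\nm{\ee}\le\tfrac12\nm{\nabla^3f(\xx)[\bs,\bs]}+\tfrac12L\nm{\bs}^{1+\beta}\le\gamma u\big(\tfrac12+\tfrac14u+\tfrac14u^\beta\big)\le\gamma ue^u.
\]

(ii) The function $\varphi(t)=\ip{\bs}{\HH(\xx+t\bs)\bs}$ satisfies $\varphi'\le M\nm{\bs}\varphi\le u\varphi$. Thus $\varphi(t)\le e^u\varphi(0)$ on $[0,1]$, and $\nm{\ee}\le\int_0^1(1-t)M\varphi(t)\,dt\le\gamma ue^u$.

(iii) Here $\nm{\ee}\le2L_{\bg}\nm{\bs}\le\gamma u$.
\end{proof}

\subsection{Convergence Analysis}

Directions of non-positive curvature have no natural length, so we allow their step-size to exceed one.

\begin{condition}[Line-search]\label{cond:ls}
Let $\bar\alpha_k=\infty$ if $\pp_k$ has type NPC, and $\bar\alpha_k=1$ otherwise. The step-size $\alpha_k\in(0,\bar\alpha_k]$ is finite and satisfies \eqref{eq:armijo}. Moreover, either $\alpha_k=\bar\alpha_k$, or \eqref{eq:armijo} fails for some $\alpha$ with $\alpha_k<\alpha\le\min\{2\alpha_k,\bar\alpha_k\}$.
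\end{condition}

Halving from $\alpha=1$ meets this condition. The one exception is an NPC direction for which $\alpha=1$ is accepted. In that case we double $\alpha$ until \eqref{eq:armijo} first fails and keep the last accepted value. This terminates because $f$ is bounded below.

\begin{algorithm}[htbp]
\caption{Newton-MR}\label{alg:newton}
\begin{algorithmic}
\STATE \textbf{Input:} $\xx_0$, $0<\theta<1$, $0<\rho<1/2$, $\epsilon>0$, and $T_0=\infty$ (no inner limit) or $T_0=1$
\FOR{$k=0,1,\dots$ until $\nm{\bg_k}\le\epsilon$}
\STATE Set $\gamma_k=\nm{\bg_k}$ (\emph{classical rule}) or $\gamma_k=\min_{j\le k}\nm{\bg_j}$ (\emph{monotone rule})
\STATE Obtain $\pp_k$ from Algorithm~\ref{alg:minres} with $\HH_k$, $\bg_k$, $\tau=\theta\gamma_k$ and $T=T_k$
\STATE Find $\alpha_k$ as in Condition~\ref{cond:ls}, and set $\xx_{k+1}=\xx_k+\alpha_k\pp_k$
\STATE Set $T_{k+1}=2T_k$ if the type is CAP and $\alpha_k=1$, and $T_{k+1}=\lceil T_k/2\rceil$ otherwise
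\ENDFOR
\end{algorithmic}
\end{algorithm}

With $T_0=\infty$ and the classical rule, Algorithm~\ref{alg:newton} is the iteration \eqref{eq:inexact}--\eqref{eq:armijo} with the usual curvature test. That test is never triggered if the Hessians are positive definite.

From now on, we assume $\nm{\bg_0}>\epsilon$ and write $\bs_k=\alpha_k\pp_k$, $\delta_k=f(\xx_k)-f(\xx_{k+1})$, and
\[
u_k=\frac{\ip{-\bg_k}{\bs_k}}{\theta\gamma_k\ell(\gamma_k)},\qquad
\bar u=\frac18\min\{\theta(1-2\rho),\,1-\theta\},\qquad\zeta=\frac{1+\theta}2.
\]

\begin{lemma}[One Iteration]\label{lem:step}
Under Assumptions~\ref{as:diff} and~\ref{as:radius}, each iteration of Algorithm~\ref{alg:newton} has the following properties.
\begin{enumerate}
\item[(i)] $\delta_k\ge\rho\theta\,u_k\,\gamma_k\ell(\gamma_k)$.
\item[(ii)] If $u_k\le\bar u$, then $\alpha_k=\bar\alpha_k=1$. If also the type is SOL, then $\gamma_{k+1}\le\nm{\bg_{k+1}}\le\zeta\gamma_k$.
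\item[(iii)] Under the monotone rule, $\gamma_{k+1}\le e^{2u_k}\gamma_k$. The same holds under the classical rule if $\HH_k\succeq0$ and the type is not CAP.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is \eqref{eq:armijo}. In particular, all iterates lie in $\XX_0$.

Drop the index $k$ and write $\ell=\ell(\gamma)$. Take a trial step $\bs=\alpha\pp$ with $0<\alpha\le\bar\alpha$, and put $D=\ip{-\bg}{\bs}$ and $u=D/(\theta\gamma\ell)$. Lemma~\ref{lem:angle} gives $\nm{\bs}\le D/(\theta\gamma)=u\ell$. It also gives $\ip{\bs}{\HH\bs}\le D\le u\gamma\ell$, because either $\alpha\le1$ or $\ip{\pp}{\HH\pp}\le0$. So Assumption~\ref{as:radius} applies to $t\bs$ with parameter $tu$, and
\begin{equation}\label{eq:err}
\nm{\bg(\xx+t\bs)-\bg-t\HH\bs}\le\gamma\,t\,ue^u,\qquad0\le t\le1.
\end{equation}
Integrating $\ip{\bg(\xx+t\bs)}{\bs}$ over $[0,1]$, we obtain
\[
f(\xx+\bs)-f(\xx)\le-D+\tfrac12\ip{\bs}{\HH\bs}+\tfrac12\gamma ue^u\nm{\bs}\le-\Big(\frac12-\frac{ue^u}{2\theta}\Big)D.
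\]
If $u\le2\bar u$, then $ue^u\le4\bar u\le\theta(1-2\rho)$, so the trial step satisfies \eqref{eq:armijo}.

(ii) If $u_k\le\bar u$, every $\alpha\le\min\{2\alpha_k,\bar\alpha_k\}$ has $u\le2\bar u$ and is accepted. Condition~\ref{cond:ls} then forces $\alpha_k=\bar\alpha_k$, so $\bar\alpha_k=1$. For type SOL, \eqref{eq:err} gives $\nm{\bg_{k+1}}\le\theta\gamma+4\bar u\gamma\le\zeta\gamma$.

(iii) Under the monotone rule, $\gamma_{k+1}\le\gamma_k$. Under the classical rule, we first check that $\nm{\bg+\HH\bs_k}\le\nm{\bg}=\gamma$. For type SOL, $\bg+\HH\bs_k$ is a convex combination of $\bg$ and $\bg+\HH\pp$. For type NPC, $\HH\succeq0$ implies $\HH\pp=\mathbf0$. Now \eqref{eq:err} gives $\nm{\bg_{k+1}}\le\gamma(1+u_ke^{u_k})\le\gamma e^{2u_k}$.
\end{proof}

\subsubsection{Iteration Complexity}

We group the iterations by the size of $\gamma_k$. Put $\epsilon_i=2^i\epsilon$ and $I=\lceil\log_2(\nm{\bg_0}/\epsilon)\rceil$. For $i\ge1$, define
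\[
\mathcal S_i=\{k:\epsilon_{i-1}<\gamma_k\le\epsilon_i\},\qquad A_i=\frac{\omega(\epsilon_i)}{\epsilon_{i-1}\,\ell(\epsilon_{i-1})}.
\]
Since $f(\xx_k)$ decreases, $f(\xx_k)-f^\star\le\omega(\gamma_k)$ under either rule. Applying this at the first index of $\mathcal S_i$ and using Lemma~\ref{lem:step}(i), we get
\begin{equation}\label{eq:level}
\sum_{k\in\mathcal S_i}\delta_k\le\omega(\epsilon_i),\qquad\sum_{k\in\mathcal S_i}u_k\le\frac{A_i}{\rho\theta}.
\end{equation}

\begin{theorem}[Global Complexity of Newton-MR]\label{thm:iter}
Let Assumptions~\ref{as:diff} and~\ref{as:radius} hold, and let $K$ be the number of iterations of Algorithm~\ref{alg:newton} with $T_0=\infty$.
\begin{enumerate}
\item[(i)] If $f$ is convex, or if the monotone rule is used, then
\[
K\le C\Big(I+\sum_{i\ge1}A_i\Big).
\]
\item[(ii)] For any $f$ and the classical rule, $K\le C\big(1+\sum_{i\ge1}A_i\big)\big(1+\log(G/\epsilon)\big)$, where $G=\sup_{\XX_0}\nm{\bg}$.
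\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to bound every finite $K$ such that $\nm{\bg_k}>\epsilon$ for all $k<K$. The type CAP does not occur.

(i) For $k\le K-2$, we claim that
\[
1\le\frac{u_k}{\bar u}+\frac{2u_k+\log(\gamma_k/\gamma_{k+1})}{\log(1/\zeta)}.
\]
The second term is non-negative by Lemma~\ref{lem:step}(iii), which settles the case $u_k>\bar u$. If $u_k\le\bar u$, the second term is at least one by Lemma~\ref{lem:step}(ii). Now sum over $k\le K-2$. The logarithms add up to $\log(\gamma_0/\gamma_{K-1})\le I$, and \eqref{eq:level} bounds the sum of the $u_k$.

(ii) By \eqref{eq:level}, at most $\sum_iA_i/(\rho\theta\bar u)$ iterations have $u_k>\bar u$. Every other iteration multiplies the gradient norm by at most $\zeta$. Hence at most $1+\log(G/\epsilon)/\log(1/\zeta)$ of the latter can occur in a row.
\end{proof}

\begin{corollary}[Convex Functions]\label{cor:convex}
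Let $f$ be convex with $R<\infty$ in \eqref{eq:R}. Run Algorithm~\ref{alg:newton} with $T_0=\infty$ and either rule.
\begin{enumerate}
\item[(i)] If $f$ is $\beta$-smooth with $\beta\in[0,2]$, then $K=\OO\big(R(L/\epsilon)^{1/(1+\beta)}+I\big)$, and for $k\ge1$,
\[
f(\xx_k)-f^\star\le R\min_{j\le k}\nm{\bg_j}\le\frac{CLR^{2+\beta}}{k^{1+\beta}}+CR\nm{\bg_0}e^{-k/C}.
\]
\item[(ii)] If $f$ is quasi-self-concordant, then $K=\OO\big((1+MR)\,I\big)$.
\end{enumerate}
\end{corollary}

\begin{proof}
By \eqref{eq:R}, $A_i\le2R/\ell(\epsilon_{i-1})$. In case (i), these bounds decay geometrically with ratio at most $2^{-1/3}$. The displayed rate follows by letting $\epsilon$ increase to $\min_{j\le k}\nm{\bg_j}$, since one of the two terms in the bound on $K$ must then be at least $k/2$. In case (ii), use $A_i\le2MR$ for $i\le I$. For $i>I$, use $\omega\le\Delta\le R\nm{\bg_0}\le R\epsilon_I$, which gives $\sum_{i>I}A_i\le2MR$.
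\end{proof}

\begin{remark}
Unregularized softmax regression with data vectors $\mathbf a_j$, the first test problem in \cite{RLXM}, is quasi-self-concordant with $M=2\max_j\nm{\mathbf a_j}$. Indeed, the third derivative of the log-sum-exp function in the directions $\vv,\bs,\bs$ is a mixed central moment, which is at most $2\nm{\vv}_\infty$ times the variance of $\bs$. Corollary~\ref{cor:convex}(ii) then gives a global linear rate that depends on the problem only through $MR$.
\end{remark}

\begin{corollary}[Non-convex Functions]\label{cor:nonconvex}
Let $f$ satisfy Assumption~\ref{as:diff} and be $\beta$-smooth with $\beta\in[0,1]$. With $T_0=\infty$ and the monotone rule,
\[
K=\OO\Big(\Delta L^{\frac1{1+\beta}}\epsilon^{-\frac{2+\beta}{1+\beta}}+I\Big).
\]
With the classical rule, the same bound holds up to a factor $1+\log(G/\epsilon)$.
\end{corollary}

\begin{proof}
Use $\omega\le\Delta$ and Lemma~\ref{lem:radius}(i) in Theorem~\ref{thm:iter}, and sum the geometric series.
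\end{proof}

For $\beta=1$, the leading term is $\Delta L^{1/2}\epsilon^{-3/2}$. In high dimension, every algorithm needs this order of queries, even with access to all derivatives \cite{CDHS}.

\begin{remark}
Under the monotone rule, the proofs use Assumption~\ref{as:radius} only for $u\le1$. If $\XX_0$ is compact, this restricted form holds with $\ell(\gamma)=\min\{1,\gamma/(2L')\}$, where $L'$ bounds $\nm{\HH}$ within unit distance of $\XX_0$. Thus $\gamma_k\to0$ when the algorithm is run with $\epsilon=0$. In particular, $f(\xx_k)\to f^\star$ for \emph{every} invex $C^2$ function with compact $\XX_0$.
\end{remark}

\subsubsection{Convergence Under the Generalized Polyak-\L{}ojasiewicz Inequality}

The generalized Polyak-\L{}ojasiewicz (GPL) inequality of \cite{RLXM} asks that, for some $\eta>1$ and $\mu>0$,
\begin{equation}\label{eq:gpl}
f(\xx)-f^\star\le\big(\nm{\bg(\xx)}^\eta/\mu\big)^{1/(\eta-1)}\qquad\text{for all }\xx\in\XX_0.
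\end{equation}

\begin{corollary}[GPL Functions]\label{cor:gpl}
Let $f$ satisfy \eqref{eq:gpl} and the hypothesis of Lemma~\ref{lem:radius}(i). In the setting of Theorem~\ref{thm:iter}(i), and with constants that also depend on $\eta$ and $\beta$,
\[
K=\begin{cases}
\OO\Big(I+L^{\frac1{1+\beta}}\big(\Delta^{2+\beta-\eta}/\mu^{2+\beta}\big)^{\frac1{\eta(1+\beta)}}\Big),&\eta<2+\beta,\\[2mm]
\OO\Big(\big(1+(L/\mu)^{\frac1{1+\beta}}\big)I\Big),&\eta=2+\beta,\\[2mm]
\OO\Big(I+(L/\epsilon)^{\frac1{1+\beta}}(\epsilon/\mu)^{\frac1{\eta-1}}\Big),&\eta>2+\beta.
\end{cases}
\]
\end{corollary}

\begin{proof}
We have $\omega(\gamma)\le\min\{\Delta,(\gamma^\eta/\mu)^{1/(\eta-1)}\}$. The two terms agree at $\gamma_*=(\mu\Delta^{\eta-1})^{1/\eta}$, and $\gamma_*\le\nm{\bg_0}$ by \eqref{eq:gpl}. Therefore
\[
A_i\le C\,(L/\epsilon_i)^{\frac1{1+\beta}}\min\big\{\Delta/\epsilon_i,\ (\epsilon_i/\mu)^{\frac1{\eta-1}}\big\}.
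\]
This bound decays geometrically in $i$ for $\epsilon_i\ge\gamma_*$. For $\epsilon_i\le\gamma_*$, it is geometrically increasing, constant, or geometrically decreasing in the three respective cases. Summing gives the result.
\end{proof}

\begin{remark}
Let $f$ be strongly convex with condition number $\kappa$. Taking $\eta=2$ and $\beta=0$ shows that the classical iteration with MINRES needs $\OO(\kappa I)$ steps. It thus matches gradient descent, which was not known for an unmodified inexact Newton method \cite{LimR}. If the Hessian is also Lipschitz, the bound becomes $\OO(I+(L^2\Delta/\mu^3)^{1/4})$, and the coefficient of $\log(1/\epsilon)$ no longer depends on the problem.
\end{remark}

\subsubsection{Operation Complexity}\label{sec:ops}

Without a limit, MINRES may work for a long time on a direction that the line-search then cuts short. The update of $T_k$ in Algorithm~\ref{alg:newton} controls this cost. To state the result, let
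\[
B_i=L_{\bg}\,\omega(\epsilon_i)/\epsilon_{i-1}^2.
\]
Up to a constant, this is the usual bound on the number of gradient descent steps at level $i$.

\begin{theorem}[Hessian-vector Products]\label{thm:ops}
Let Assumptions~\ref{as:diff} and~\ref{as:radius} hold, and suppose $\nm{\HH(\xx)}\le L_{\bg}$ for all $\xx$. With the monotone rule and $T_0=1$, Algorithm~\ref{alg:newton} stops after at most
\[
C\Big(\log(2+L_{\bg}\Delta/\epsilon^2)+\sum_{i=1}^IA_i\Big)\quad\text{iterations},
\]
and uses at most
\[
C\sum_{i=1}^I\Big(1+\sqrt{B_i}+\sqrt{B_i\min\{A_i,B_i\}}\Big)\quad\text{Hessian-vector products}.
\]
\end{theorem}

\begin{proof}
Consider any finite number $K$ of iterations performed before termination. Let $\mathcal D$ be the set of those at which $T_k$ is doubled. Let $N_i$ count the remaining ones in $\mathcal S_i$, and put $N=\sum_iN_i$. Since $\gamma_k$ is non-increasing, each $\mathcal S_i$ is an interval of integers, and only $i\le I$ occurs.

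By Lemma~\ref{lem:step}(ii), an iteration outside $\mathcal D$ has $u_k>\bar u$ or $\gamma_{k+1}\le\zeta\gamma_k$. Within $\mathcal S_i$, the first alternative occurs at most $CA_i$ times by \eqref{eq:level}, and the second at most $C$ times. The same argument applies with the radius of Lemma~\ref{lem:radius}(iii), for which $A_i$ becomes $2B_i$. Thus
\begin{equation}\label{eq:Ni}
N_i\le C\big(1+\min\{A_i,B_i\}\big).
\end{equation}
For $k\in\mathcal D$, the unit step is accepted, so Lemma~\ref{lem:cap} gives
\begin{equation}\label{eq:paid}
T_k\le\frac{\sqrt{L_{\bg}\delta_k/\rho}}{\theta\gamma_k}.
\end{equation}

\emph{Iterations.} The quantity $\log_2T_k$ rises by one on $\mathcal D$ and falls by at most one elsewhere. Hence $|\mathcal D|\le N+\log_2T_K$. By \eqref{eq:paid}, $T_K\le1+C\sqrt{L_{\bg}\Delta}/\epsilon$. Since $\nm{\bg_0}^2\le2L_{\bg}\Delta$, we also have $I\le C\log(2+L_{\bg}\Delta/\epsilon^2)$. The bound on $K=N+|\mathcal D|$ now follows from \eqref{eq:Ni}.

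\emph{Products.} Iteration $k$ uses at most $T_k$ products. For $k\notin\mathcal D$ we have $T_k\le2(T_k-T_{k+1})+1$, and for $k\in\mathcal D$ we have $T_k=2(T_k-T_{k+1})+3T_k$. As $T_0\le T_K$, summing gives
\[
\sum_{k<K}T_k\le N+3\sum_{k\in\mathcal D}T_k.
\]
The set $\mathcal D\cap\mathcal S_i$ consists of at most $N_i+1$ runs of consecutive indices. On each run, the $T_k$ add up to at most twice the last one. Apply \eqref{eq:paid} at the last index of each run, and then use the Cauchy-Schwarz inequality and \eqref{eq:level}:
\[
\sum_{k\in\mathcal D\cap\mathcal S_i}T_k\le\frac{2}{\theta\epsilon_{i-1}}\sqrt{\frac{(N_i+1)L_{\bg}\,\omega(\epsilon_i)}{\rho}}=\frac2{\theta\sqrt\rho}\sqrt{(N_i+1)B_i}.
\]
Together with \eqref{eq:Ni}, this proves the second bound.
\end{proof}

\begin{corollary}\label{cor:ops}
In the setting of Theorem~\ref{thm:ops}, the number of Hessian-vector products is
\begin{enumerate}
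\item[(i)] $\OO\Big(\sqrt{L_{\bg}\Delta}/\epsilon+\Delta L_{\bg}^{1/2}L^{\frac1{2+2\beta}}\epsilon^{-\frac{4+3\beta}{2+2\beta}}\Big)$, if $f$ is $\beta$-smooth with $\beta\in[0,1]$;
\item[(ii)] $\OO\Big(\sqrt{(1+R/\ell(\epsilon))\,L_{\bg}R/\epsilon}\Big)$, if $f$ is convex with $R<\infty$;
\item[(iii)] $\OO\big(\min\{\kappa I,\ \sqrt\kappa\,(\sqrt Q+I)\}\big)$, if $f$ is $1$-smooth and satisfies \eqref{eq:gpl} with $\eta=2$. Here $\kappa=L_{\bg}/\mu$ and $Q=(L^2\Delta/\mu^3)^{1/4}$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), use $\omega\le\Delta$ and $I\le C\sqrt{L_{\bg}\Delta}/\epsilon$. For (ii), use $A_i\le2R/\ell(\epsilon)$, $B_i\le2L_{\bg}R/\epsilon_{i-1}$ and $\nm{\bg_0}\le L_{\bg}R$. In both cases the remaining sums are geometric. For (iii), $B_i\le4\kappa$, and $\kappa\ge1/2$ because $\nm{\bg_0}^2/(2L_{\bg})\le\Delta\le\nm{\bg_0}^2/\mu$. The bound on $A_i$ in the proof of Corollary~\ref{cor:gpl} is at most $CQ$ and decays geometrically on both sides of $\gamma_*$. Hence $\sum_i\sqrt{A_i}\le C\sqrt Q$.
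\end{proof}

\begin{remark}
For $\beta=1$, the leading term in (i) is $\Delta L_{\bg}^{1/2}L^{1/4}\epsilon^{-7/4}$. This is the order of the lower bound for deterministic gradient methods proved in \cite{Zhou}. The regularized Newton-CG methods of \cite{ROW,HHL,ZhouEtAl} reach it up to logarithmic factors. The momentum methods of \cite{LiLin,MT} reach it without such factors, but evaluate the gradient at every step. Algorithm~\ref{alg:newton} has no such factors and evaluates only $\OO(\epsilon^{-3/2})$ gradients.
\end{remark}

\begin{remark}[Function Evaluations]
A warm start keeps the line-search cheap. Store a number $D_k>0$ and first try $\alpha=\min\{\bar\alpha_k,D_k/\ip{-\bg_k}{\pp_k}\}$. Then halve, or double up to $\bar\alpha_k$, until Condition~\ref{cond:ls} holds. Set $D_{k+1}=\ip{-\bg_k}{\bs_k}$ if $\alpha_k<\bar\alpha_k$, and $D_{k+1}=\max\{D_k,\ip{-\bg_k}{\bs_k}\}$ otherwise. This takes at most $3+|\log_2(D_{k+1}/D_k)|$ trials.

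Put $D_*=\bar u\theta\epsilon\ell(\epsilon)$. By Lemma~\ref{lem:step}(ii), every decrease of $D_k$ ends above $D_*$. The increases of $\log_2D_k$ above $\log_2D_*$ add up to at most $\sum_k\ip{-\bg_k}{\bs_k}/D_*\le\Delta/(\rho D_*)$. So the total number of trials is at most $3K+|\log_2(D_0/D_*)|+2\Delta/(\rho D_*)$. For a Lipschitz Hessian, this is again $\OO(\epsilon^{-3/2})$.
\end{remark}

\section{Worst-case Comparisons}\label{sec:lower}

One family of examples shows that Corollary~\ref{cor:convex}(i) is sharp, and that it fails for the two other standard ways of solving the Newton system. By Newton-CG we mean the method that takes the first CG iterate with residual norm at most $\tau_k$, for any tolerances $0\le\tau_k\le\theta\nm{\bg_k}$. Failures of exact Newton with line-search on convex functions were exhibited in \cite{JT}. Our construction uses a zig-zag valley of the kind studied in \cite{AO}, and adds a quadratic block that prevents CG from stopping early.

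\begin{theorem}[Separation of the Solvers]\label{thm:lower}
There is an absolute constant $C_0$ with the following property. Fix $\beta\in[0,2]$ and $S\ge16$, and let step-sizes be found by halving from $\alpha=1$ until \eqref{eq:armijo} holds. In each case below, there are a strongly convex, $\beta$-smooth $f\in C^\infty(\R^d)$ and a point $\xx_0$ such that
\[
L,\,L_{\bg}\le C_0,\qquad\mathrm{diam}\,\XX_0\le8S,\qquad\text{and}\qquad1/2<\nm{\bg_k}<2\quad\text{for all }k\le N.
\]
\begin{enumerate}
\item[(i)] Newton-MR with $T_0=\infty$, for $d=2$ and $N=S/5$.
\item[(ii)] Newton-CG, for any $d\ge3$ and $N=(d-1)^{1/(2+2\beta)}S/5$.
\item[(iii)] Newton's method with $\pp_k=-\HH_k^{-1}\bg_k$, for $d=3$ and any prescribed $N$.
\end{enumerate}
\end{theorem}

On all of these functions, Newton-MR reaches $\nm{\bg_k}\le1/2$ in $\OO(S)$ iterations, by Corollary~\ref{cor:convex}.

\begin{proof}
\emph{The function.} Write $\xx=(\zz,\yy)\in\R^n\times\R^2$. We choose $\sigma\in(0,1]$, numbers $\lambda_1,\dots,\lambda_n\in(0,4]$, and $\mathbf c\in\R^n$ with $\nm{\mathbf c}^2+\sigma^2=1$, as follows.
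\begin{itemize}
\item In case (i), $n=0$ and $\sigma=1$.
\item In case (ii), $n=d-2$. Let $\mathbf P$ be the Laplacian of the path on $n+1$ vertices, with diagonal $(1,2,\dots,2,1)$ and adjacent off-diagonal entries $-1$. Let $\lambda_1,\dots,\lambda_n,0$ be its eigenvalues, and let $(\mathbf c,\sigma)$ be the coordinates of the first unit vector $\ee_1$ in a corresponding orthonormal eigenbasis. The kernel of $\mathbf P$ consists of the constant vectors, so we may take $\sigma=(n+1)^{-1/2}$.
\item In case (iii), $n=1$, $\lambda_1=1$, and $\sigma$ is so small that $\sigma^{-1/(1+\beta)}S/5\ge N$.
\end{itemize}
Put $w=\sigma^{1/(1+\beta)}\le1$, so that $N\le S/(5w)$ in every case. Let $a,b>0$ satisfy $b^2=\rho+1/12$ and $a^2=1-b^2$. Then $2b/a<2.4$.

Fix two convex $C^\infty$ functions $\phi,\chi\ge0$ on $\R$. We require $\phi(t)=|t|$ for $|t|\ge1/2$, $\chi(t)=0$ for $t\le1$, and $\chi'(t)=3$ for $t\ge2$. For a large integer $m$, set $\lambda=2^{-m}a\sigma/(2w)$ and
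\[
f(\xx)=\sum_{j=1}^n\Big(\frac{\lambda_j}2z_j^2-c_jz_j\Big)+\sigma\big(aw\,\phi(y_1/w)-by_2\big)+\frac\lambda2\nm{\yy}^2+\chi(\nm{\zz})+S\chi(\nm{\yy}/S).
\]
We start at $\zz=\mathbf0$, $\yy=(w,0)$.

This function is strongly convex. The two terms involving $\chi$ have derivatives of orders two to four bounded by absolute constants. The term involving $\phi$ has second derivative at most a constant times $\sigma/w\le1$, and $\beta$-smoothness constant at most a constant times $\sigma/w^{1+\beta}=1$. Hence $L,L_{\bg}\le C_0$. Since $\chi(t)\ge3(t-2)$, we have $f(\xx)\ge2\nm{\zz}+2\nm{\yy}-6-6S$. Also $f(\xx_0)\le2$, so $\XX_0$ lies in the ball of radius $4S$ about the origin.

\emph{The iterates.} Let $m\to\infty$ with everything else fixed. In this proof, constants in $\OO(\cdot)$ may depend on everything except $m$. We show by induction that, for $k\le N$,
\[
\zz_k=\OO(\lambda),\qquad\yy_k=\big((-1)^kw,\ 2kwb/a\big)+\OO(\lambda).
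\]
These points, and the trial points used below, satisfy $\nm{\zz}<1$ and $\nm{\yy}\le3w+2.4w(N+1)<S$ for large $m$. The terms involving $\chi$ therefore vanish near them. If the claim holds at $k$, then
\[
\HH_k=\mathrm{diag}(\lambda_1,\dots,\lambda_n,\lambda,\lambda),\qquad-\bg_k=(\mathbf c,\sigma\vv_k)+\OO(\lambda),\qquad\vv_k=\big((-1)^{k+1}a,\ b\big).
\]
In particular, $\nm{\bg_k}=1+\OO(\lambda)$.

We next check that $\pp_k=-\HH_k^{-1}\bg_k$ in all three cases. In case (i), $\HH_k$ is a multiple of the identity, so MINRES is exact after one step. Case (iii) holds by definition.

In case (ii), CG works in the $(n+1)$-dimensional invariant subspace spanned by the $\zz$-coordinates and the $\yy$-part of $\bg_k$. In a suitable orthonormal basis of this subspace, its matrix and right-hand side converge to $(\mathbf P,\ee_1)$ as $\lambda\to0$. For this limit and $t\le n$, the Krylov space is $\mathrm{Span}\{\ee_1,\dots,\ee_t\}$, and $\mathbf P$ is positive definite on it. So the $t$-th CG iterate depends continuously on the data there. It equals $(t,t-1,\dots,1,0,\dots,0)$, because this vector has residual $\ee_{t+1}$, which is orthogonal to the Krylov space. For large $m$, the first $n$ CG residuals thus have norms $1+o(1)>\theta\nm{\bg_k}$. CG continues to step $n+1$, where it is exact.

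It remains to follow the line-search. Let $\bs=2^{-m}\pp_k$ and $E=2\sigma w/a$. Then
\[
\bs=\big(\mathbf0,\ (2w/a)\vv_k\big)+\OO(\lambda),\qquad\ip{\bg_k}{\bs}=-E+\OO(\lambda).
\]
Up to $\OO(\lambda)$, the step $\bs$ reflects $y_1$, and the step $2\bs$ leads to $|y_1|=3w$. Therefore
\[
f(\xx_k+\bs)-f(\xx_k)=-b^2E+\OO(\lambda),\qquad f(\xx_k+2\bs)-f(\xx_k)=(a^2-2b^2)E+\OO(\lambda).
\]
Since $b^2>\rho$, condition \eqref{eq:armijo} holds at $\alpha=2^{-m}$. Since $a^2-2b^2=3/4-3\rho>-2\rho$, it fails at $\alpha=2^{1-m}$. By convexity, it also fails for every larger $\alpha$. Hence $\xx_{k+1}=\xx_k+\bs$, which completes the induction. There are finitely many steps, so one sufficiently large $m$ serves for all of them.
\end{proof}

\begin{remark}
On strongly convex functions, the three methods are invariant under rescaling of $f$ and $\xx$. For general parameters with $R(L/\epsilon)^{1/(1+\beta)}$ large, part (i) therefore shows that this quantity is the exact worst-case order for Newton-MR, up to the additive term $I$. Part (ii) multiplies it by $d^{1/(2+2\beta)}$ for Newton-CG, which is $d^{1/4}$ for a Lipschitz Hessian. In that example the CG residual keeps its initial size until the last step, so the test forces an exact solve. The resulting direction has cosine only $\sigma+o(1)$ with $-\bg_k$, whereas Lemma~\ref{lem:angle} guarantees at least $\theta$ for MINRES under the classical rule.
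\end{remark}

\section{Conclusions}\label{sec:conc}

The inexact Newton method needs no regularization when its linear systems are solved by MINRES to a fixed relative accuracy. It adapts to the smoothness and to the degree of invexity of the objective, and it is optimal for finding stationary points of non-convex functions with Lipschitz Hessian. Neither Newton-CG nor exact Newton has these guarantees.

Some limitations remain. The convex rates are those of methods without momentum, and acceleration gives faster ones, such as $\OO(k^{-7/2})$ for a Lipschitz Hessian \cite{CHJJS}. For general non-convex functions we guarantee only first-order stationarity, and we do not know whether the logarithm in Theorem~\ref{thm:iter}(ii) is necessary. Finally, Lemma~\ref{lem:angle} uses orthogonality relations that degrade in floating-point arithmetic, and we have not analysed that effect.

\begin{thebibliography}{99}\small

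\bibitem{AO} A.~Asl and M.~L.~Overton. Analysis of the gradient method with an Armijo--Wolfe line search on a class of non-smooth convex functions. \emph{Optim. Methods Softw.}, 35, 2020.

\bibitem{Bach} F.~Bach. Self-concordant analysis for logistic regression. \emph{Electron. J. Stat.}, 4, 2010.

\bibitem{BM} A.~Ben-Israel and B.~Mond. What is invexity? \emph{J. Austral. Math. Soc. Ser. B}, 28, 1986.

\bibitem{CDHS} Y.~Carmon, J.~C.~Duchi, O.~Hinder, and A.~Sidford. Lower bounds for finding stationary points I. \emph{Math. Program.}, 184, 2020.

\bibitem{CHJJS} Y.~Carmon, D.~Hausler, A.~Jambulapati, Y.~Jin, and A.~Sidford. Optimal and adaptive Monteiro-Svaiter acceleration. \emph{NeurIPS}, 2022.

\bibitem{CGT} C.~Cartis, N.~I.~M.~Gould, and Ph.~L.~Toint. On the complexity of steepest descent, Newton's and regularized Newton's methods for nonconvex unconstrained optimization problems. \emph{SIAM J. Optim.}, 20, 2010.

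\bibitem{DO} M.-A.~Dahito and D.~Orban. The conjugate residual method in linesearch and trust-region methods. \emph{SIAM J. Optim.}, 29, 2019.

\bibitem{DES} R.~S.~Dembo, S.~C.~Eisenstat, and T.~Steihaug. Inexact Newton methods. \emph{SIAM J. Numer. Anal.}, 19, 1982.

\bibitem{DS} R.~S.~Dembo and T.~Steihaug. Truncated-Newton algorithms for large-scale unconstrained optimization. \emph{Math. Program.}, 26, 1983.

\bibitem{Doikov} N.~Doikov. Minimizing quasi-self-concordant functions by gradient regularization of Newton method. arXiv:2308.14742, 2023.

\bibitem{DMN} N.~Doikov, K.~Mishchenko, and Yu.~Nesterov. Super-universal regularized Newton method. \emph{SIAM J. Optim.}, 34, 2024.

\bibitem{DN} N.~Doikov and Yu.~Nesterov. Gradient regularization of Newton method with Bregman distances. \emph{Math. Program.}, 204, 2024.

\bibitem{Hanke} M.~Hanke. \emph{Conjugate Gradient Type Methods for Ill-Posed Problems}. Longman, 1995.

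\bibitem{Hanzely} S.~Hanzely, F.~Abdukhakimov, and M.~Tak\'a\v{c}. Newton method revisited: global convergence rates up to $\OO(k^{-3})$ for stepsize schedules and linesearch procedures. arXiv:2405.18926, 2024.

\bibitem{HHL} C.~He, H.~Huang, and Z.~Lu. Newton-CG methods for nonconvex unconstrained optimization with H\"older continuous Hessian. arXiv:2311.13094, 2023.

\bibitem{JT} F.~Jarre and Ph.~L.~Toint. Simple examples for the failure of Newton's method with line search for strictly convex minimization. \emph{Math. Program.}, 158, 2016.

\bibitem{LiLin} H.~Li and Z.~Lin. Restarted nonconvex accelerated gradient descent: no more polylogarithmic factor in the $O(\epsilon^{-7/4})$ complexity. \emph{J. Mach. Learn. Res.}, 24, 2023.

\bibitem{LimR} A.~Lim and F.~Roosta. Faithful-Newton framework: bridging inner and outer solvers for enhanced optimization. arXiv:2506.13154, 2025.

\bibitem{LR1} Y.~Liu and F.~Roosta. MINRES: from negative curvature detection to monotonicity properties. \emph{SIAM J. Optim.}, 32, 2022.

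\bibitem{LR2} Y.~Liu and F.~Roosta. A Newton-MR algorithm with complexity guarantees for nonconvex smooth unconstrained optimization. arXiv:2208.07095, 2022.

\bibitem{MT} N.~Marumo and A.~Takeda. Universal heavy-ball method for nonconvex optimization under H\"older continuous Hessians. \emph{Math. Program.}, 2025.

\bibitem{Mish} K.~Mishchenko. Regularized Newton method with global $\OO(1/k^2)$ convergence. \emph{SIAM J. Optim.}, 33, 2023.

\bibitem{Nes} Yu.~Nesterov. Implementable tensor methods in unconstrained convex optimization. \emph{Math. Program.}, 186, 2021.

\bibitem{NP} Yu.~Nesterov and B.~T.~Polyak. Cubic regularization of Newton method and its global performance. \emph{Math. Program.}, 108, 2006.

\bibitem{NW} J.~Nocedal and S.~J.~Wright. \emph{Numerical Optimization}. Springer, 2nd edition, 2006.

\bibitem{PS} C.~C.~Paige and M.~A.~Saunders. Solution of sparse indefinite systems of linear equations. \emph{SIAM J. Numer. Anal.}, 12, 1975.

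\bibitem{RMO} F.~Rahbarnia, D.~Monnet, and D.~Orban. A modified quasi-Newton method for unconstrained optimization with nonpositive curvature detection and structured complexity. arXiv:2611.25133, 2026.

\bibitem{RLXM} F.~Roosta, Y.~Liu, P.~Xu, and M.~W.~Mahoney. Newton-MR: inexact Newton method with minimum residual sub-problem solver. arXiv:1810.00303, 2018.

\bibitem{ROW} C.~W.~Royer, M.~O'Neill, and S.~J.~Wright. A Newton-CG algorithm with complexity guarantees for smooth unconstrained optimization. \emph{Math. Program.}, 180, 2020.

\bibitem{SJD} A.~Semenov, M.~Jaggi, and N.~Doikov. Gradient-normalized smoothness for optimization with approximate Hessians. arXiv:2506.13710, 2025.

\bibitem{Zhou} D.~Zhou. Sharp first-order lower bounds for higher-order smooth nonconvex optimization. arXiv:2606.05438, 2026.

\bibitem{ZhouEtAl} Y.~Zhou, J.~Xu, B.~Li, C.~Bao, C.~Ding, and J.~Zhu. A regularized Newton method for nonconvex optimization with global and local complexity guarantees. arXiv:2502.04799, 2025.

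\end{thebibliography}

\end{document}
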